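\documentclass[12pt]{article}

\usepackage[a4paper, total={6.4in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathcal{S}}
\newcommand{\M}{{\mathcal{M}_{g,1}^{\N}}}
\newcommand{\MH}{{\mathcal{M}_{\gamma,1}^{H}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}_{\N}}
\newcommand{\Rsm}{\mathcal{R}_{\N}^{\mathrm{sm}}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\AF}{\mathbb{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ewt}{ewt}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
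\newtheorem{rmk}[thm]{Remark}
\newenvironment{proof}{\paragraph{Proof}}{\hfill$\square$\par\bigskip}

\begin{document}

\title{On Weierstrass points and smoothable branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-30pt}
\begin{abstract}
\noindent
We show that the locus of smooth pointed curves with Weierstrass semigroup $\N$ has codimension at most the dimension of the variety of smoothable branches with value semigroup $\N$. The resulting lower bound for its dimension holds in every characteristic and is never negative. It improves the bound of Contiero, Fontes, Stevens and Vargas, which turns out to be its first order approximation, and it is optimal for families of smoothable curves. We exhibit two families of semigroups for which the new bound is attained. In the first the earlier bound can be of order $-g^2$, and in the second it falls short by more than $g/10$.

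\medskip\noindent
{\em Keywords:} Weierstrass points, moduli of curves, smoothable singularities.\\
{\bf 2020 MSC:} 14H55, 14H10, 14H20, 14B07.
\end{abstract}

\section{Introduction}

Let $(\C,P)$ be a smooth projective pointed curve of genus $g>1$ over an algebraically closed field $\k$. The pole orders at $P$ of the regular functions on $\C\setminus P$ form the Weierstrass semigroup of $P$, a numerical semigroup with $g$ gaps. Fixing such a semigroup $\N$ defines a locally closed, possibly empty, subset $\M$ of $\mathcal{M}_{g,1}$. We are concerned with lower bounds for the dimension of an irreducible component $X$ of $\M$.

The classical bound is $3g-2-\wt(\N)$, where the weight $\wt(\N)$ counts the pairs $a<b$ with $a$ a positive nongap and $b$ a gap, see \cite{EH}. Pflueger \cite{Pf1} showed that it suffices to count the pairs in which $a$ is a generator. Their number is the effective weight $\ewt(\N)$. The best general bound known to us is due to Contiero, Fontes, Stevens and Vargas \cite[Thm.~2.4]{CFSV}. In characteristic zero it reads
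\begin{equation}\label{old}
\dim X\ \geq\ 2g-2+\lambda(\N)-\dim T^{1,+}(\k[\N])\ \geq\ 3g-2-\ewt(\N).
\end{equation}
Here $\lambda(\N)$ is the type of the semigroup ring $\k[\N]$, and $T^{1,+}$ is its space of first order deformations of positive degree. The first inequality is an equality for complete intersections, cf.\ \cite{CM}, and it gives $\dim\M$ whenever $g\leq7$, by Stevens \cite{St22}. For larger genus the bound can be negative.

Our bound comes from curves on which $\N$ appears as a semigroup of zeros rather than poles. Let $\R$ be the affine scheme of complete subalgebras of $\k[[t]]$ with value semigroup $\N$, studied by Ishii \cite{Is} and Hamilton \cite{Ha}. Let $\rho(\N)$ be the dimension of the closed subset of smoothable ones. The main result (Theorem \ref{main}) says that, in any characteristic, $\M$ is locally the zero set of $\rho(\N)$ functions, and that
\begin{equation}\label{new}
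\dim X\ \geq\ 3g-2-\rho(\N)\ \geq\ 0.
\end{equation}
The same number of equations suffices in every family of smoothable integral curves. In that generality it cannot be lowered for any $\N$ that occurs.

In characteristic zero the bound \eqref{old} is exactly what one gets on replacing $\rho(\N)$ by the embedding dimension of $\R$ (Proposition \ref{compare}). So \eqref{new} is strictly better unless $\R$ is an affine space all of whose points are smoothable. We have no closed formula for $\rho(\N)$, but each of the two sources of improvement leads to a bound in which smoothability does not appear:
\begin{align}
\dim X&\geq 2g-2+\lambda(\N)-\dim\T^{+},\label{krull}\\
\dim X&\geq 2g-2+\lambda(\N)-\dim T^{1,+}(\k[\N])+\sum_{\ell>0}\dim (D_\ell/\Phi_\ell).\label{linear}
\end{align}
In \eqref{krull}, $\T^+$ is the positive degree part of the miniversal base of $\k[\N]$, so a Krull dimension takes the place of the dimension of a tangent space. In \eqref{linear}, $\Phi_\ell\subset D_\ell$ are vector spaces given by explicit linear equations read off from the gaps. This bound is proved in Section \ref{diff}, starting from the idea of Buchweitz's obstruction \cite{Bu76}.

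Section \ref{fam} shows that both gains are substantial. For a first family, \eqref{linear} gives the dimension of every component of $\M$. This dimension can exceed $2g/3$ while \eqref{old} is of order $-g^2$. One member has genus $89$ and dimension $77$, where \eqref{old} gives $-370$. For a second family, \eqref{krull} gives the least dimension of a component and exceeds \eqref{old} by more than $g/10$. It is not true, however, that some component always attains \eqref{new}. A counterexample is given in Remark \ref{notequal}.

\section{A sharper lower bound}\label{bound}

Let $\N$ be a numerical semigroup of genus $g>1$, with set of gaps $G\subset[1,2g-1]$. The characteristic of $\k$ is arbitrary unless stated otherwise. In this section curves are integral and projective of arithmetic genus $g$, and marked points are smooth points. A curve is \emph{smoothable} if it lies in the closure of the smooth curves in the algebraic stack of all curves \cite[App.~B]{Sm}. This is a closed condition in flat families.

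We use coordinates familiar from the Krichever construction, cf.\ \cite{SW}. A \emph{frame} over a $\k$-algebra $O$ is a family of Laurent series
\[
f_a=t^a+\sum_{b\in\mathbb{Z}\setminus\N}c_{ab}\,t^b\ \in O((t^{-1}))\qquad(a\in\N),\qquad f_0=1,
\]
whose $O$-span $\mathcal A$ is closed under multiplication. The coordinate of an element of $\mathcal A$ with respect to $f_a$ is its coefficient of $t^a$. Over a field, the set of degrees of the nonzero elements of $\mathcal A$ equals $\N$ if and only if
\begin{equation}\label{stratum}
c_{ab}=0\quad\text{for all } b>a.
\end{equation}

For $a\geq2g$ the series $f_a$ is monic of degree $a$. Hence, for $N\geq 2g$, the elements of degree at most $N$ form the free module $\mathcal A_N$ on the $f_a$ with $a\leq N$. For the same reason the graded algebra $O\oplus\bigoplus_{d\geq1}\mathcal A_{2gd}$ is generated in degrees $1$ and $2$. Its $\Proj$ is flat and projective over $O$ and commutes with base change. We call it the family of the frame.

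Let $\R$ be the scheme of frames with $c_{ab}=0$ for all $b<a$. Its coordinates are the $\wt(\N)$ coefficients $c_{ab}$ with $0<a<b$, and its equations are
\[
[t^b]\,f_af_{a'}=\sum_{n\in\N}c_{nb}\,[t^n]\,f_af_{a'}\qquad(a,a'\in\N,\ b\in G,\ a+a'<b).
\]
They are quasi-homogeneous if $c_{ab}$ has weight $b-a$. The points of $\R$ are the algebras $B$ with $t^{2g}\k[t]\subset B\subset\k[t]$ whose set of orders at $t=0$ is $\N$, and the origin is $\k[\N]$. The fibre at $B$ of the family of the universal frame is the rational curve $Y_B=\Spec B\cup\{\infty\}$. We put
\[
\Rsm:=\{B\in\R\mid Y_B\text{ is smoothable}\},\qquad \rho(\N):=\dim\Rsm.
\]
The set $\Rsm$ is closed and $\mathbb{G}_m$-invariant. As the weights are positive, each of its components contains the origin.

\begin{thm}\label{main}
Let $\N$ be a numerical semigroup of genus $g>1$.
\begin{enumerate}
\item[(a)] Let $(\C,P)\to T$ be a flat family of smoothable pointed curves over a $\k$-scheme of finite type, and let $T^{\N}$ be the locus where the Weierstrass semigroup is $\N$. Near each of its points, $T^\N$ is the zero set of $\rho(\N)$ functions.
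\item[(b)] If $\Rsm$ is nonempty, there is such a family in which $T^\N$ has codimension exactly $\rho(\N)$.
\item[(c)] Every irreducible component $X$ of $\M$ satisfies $\dim X\geq3g-2-\rho(\N)\geq0$.
\end{enumerate}
\end{thm}

The proof is a weighted deformation to the normal cone. It is modelled on the degeneration of the graph of a $\mathbb{G}_m$-action into the product of attractor and repeller, as used in \cite{DG}.

\begin{proof}
(a) Let $x\in T^\N$ be a closed point. We may assume that $T=\Spec O$ and that there is a formal coordinate $t^{-1}$ along $P$. For $N\geq2g-1$ the module $H^0(\C,\LO(NP))$ is locally free of rank $N+1-g$ and commutes with base change. The coefficients of the $t^a$ with $a\in\N$ define a map from it to $O^{\N\cap[0,N]}$, which is bijective at $x$. After shrinking $T$ it is bijective for $N=2g-1$, and then for all larger $N$. So $H^0(\C\setminus P,\LO)$ has a basis that is a frame $(f_a)$. By \eqref{stratum}, $T^\N$ is the zero set of the $c_{ab}$ with $b>a$. Let $I_w\subset O$ be the ideal generated by the monomials of weight at least $w$ in these $c_{ab}$. Thus $T^\N=V(I_1)$.

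Consider the finitely generated algebra
\[
\widetilde O:=O[u,\ \tilde c_{ab}:b>a]\subset O[u,u^{-1}],\qquad \tilde c_{ab}:=u^{a-b}c_{ab}.
\]
It is graded, with $I_wu^{-w}$ in degree $w$. The series
\[
\tilde f_a:=u^af_a(t/u)=t^a+\sum_b u^{a-b}c_{ab}t^b
\]
have coefficients in $\widetilde O$. A product $\tilde f_a\tilde f_{a'}$ is a combination of the $\tilde f_n$ over $O[u,u^{-1}]$. Its coordinates are among its coefficients, so they lie in $\widetilde O$. Hence $(\tilde f_a)$ is a frame over $\widetilde O$. On the open set $u\neq0$ its family is a pull-back of $\C$. This open set is dense because $u$ is not a zero divisor, so all fibres are smoothable.

Modulo $u$ the terms of $\tilde f_a$ with $b<a$ vanish. The graded $\k$-algebra $\overline O:=\widetilde O/(u,\mathfrak m_x)$ is generated by the $\tilde c_{ab}$, and its part of degree zero is $\k$. Therefore $\Spec\overline O$ is a nonempty closed subscheme of $\R$ supported in $\Rsm$.

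By graded Noether normalization there are quasi-homogeneous polynomials $h_1,\dots,h_\rho$ of positive weight, with $\rho=\rho(\N)$, whose only common zero on $\Rsm$ is the origin. Then $\overline O/(h_1,\dots,h_\rho)$ vanishes in all degrees $w\geq w_0$, for some $w_0$. Let $J\subset I_1$ be the ideal generated by the $\rho$ elements $h_i(c_{ab})\in O$. We obtain
\[
I_w\subset J+\mathfrak m_xI_w+I_{w+1}\qquad(w\geq w_0).
\]
In the local ring of $O/J$ at $x$, Nakayama's lemma gives $I_w=I_{w+1}$ for all $w\geq w_0$. Since $I_{2gi}\subset\mathfrak m_x^i$, Krull's intersection theorem gives $I_{w_0}=0$ there. Hence $V(J)=V(I_1)$ near $x$.

(b) Take the curves $(Y_B,\infty)$ over $T=\Rsm$. By \eqref{stratum}, $T^\N$ is the origin.

(c) The first inequality follows from (a), applied to \'etale charts of $\mathcal M_{g,1}$. For the second, consider the stack of pointed curves with a nonzero cotangent vector at the marked point. The smooth curves form an irreducible open substack of dimension $3g-1$, whose boundary has dimension at most $3g-2$. The triples $(Y_B,\infty,d(t^{-1}))$ define a morphism from $\Rsm$ to this boundary. An isomorphism of two such triples lifts to an automorphism of $\proj^1$ fixing $0$, $\infty$ and the cotangent vector, so it is the identity. The morphism therefore has zero-dimensional fibres, and $\rho(\N)\leq3g-2$.
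\end{proof}

To compare this with \eqref{old} we compute the tangent space of $\R$. For $\ell>0$ let $D_\ell=D_\ell(\N)$ be the space of functions
\[
\phi:\{a\in\N\mid a+\ell\notin\N\}\longrightarrow\k
\]
such that $\phi(a+a')=\phi(a)+\phi(a')$ whenever $a,a'\in\N$ and $a+a'+\ell\notin\N$.

\begin{lem}\label{tangent}
The tangent space of $\R$ at the origin is $\bigoplus_{\ell>0}D_\ell$, where $\phi\in D_\ell$ corresponds to $c_{a,a+\ell}=\varepsilon\phi(a)$.
\end{lem}

\begin{proof}
Put $K=\k[t,t^{-1}]$. Over the dual numbers, the span of elements $t^a+\varepsilon\delta(t^a)$ is closed under multiplication if and only if $\delta:\k[\N]\to K/\k[\N]$ is a derivation. The derivations of degree $\ell$ are the maps $t^a\mapsto\phi(a)t^{a+\ell}$ with $\phi\in D_\ell$.
\end{proof}

In characteristic zero, let $\T$ be the base of Pinkham's equivariant miniversal deformation of $\k[\N]$. Let $\T^+$ and $\T^-$ be its intersections with the positive and negative parts of $T^1(\k[\N])$. By \cite[Thm.~13.9]{Pi}, $\M$ is the quotient by $\mathbb G_m$ of the open subset of $\T^-$ where the fibres are smooth. The link between $\T^+$ and branches with semigroup $\N$ goes back to Teissier \cite{Te}.

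\begin{prop}\label{compare}
Suppose that $\operatorname{char}\k=0$ and $\M\neq\emptyset$. Then
\[
\rho(\N)\leq\dim\R\leq g-\lambda(\N)+\dim\T^+\leq g-\lambda(\N)+\dim T^{1,+}(\k[\N])=\sum_{\ell>0}\dim D_\ell .
\]
In particular \eqref{krull} holds. The bound \eqref{new} equals the bound \eqref{old} if $\R$ is an affine space and $\Rsm=\R$, and it is strictly larger otherwise.
\end{prop}

\begin{proof}
Since $K=\k[t,t^{-1}]$ is a smooth localization of $\k[\N]$, there is an exact sequence
\[
0\to\Der(\k[\N])\to\Der(\k[\N],K)\to\Der(\k[\N],K/\k[\N])\to T^1(\k[\N])\to0 .
\]
In degree $\ell>0$ the second term is spanned by $t^{\ell+1}\partial_t$. This derivation preserves $\k[\N]$ if and only if $\ell+a\in\N$ for all positive $a\in\N$. That condition holds for the nongaps and for exactly $\lambda(\N)$ gaps, cf.\ \cite[4.1.2]{Bu80}. So $\bigoplus D_\ell$ maps onto $T^{1,+}$ with kernel of dimension $g-\lambda(\N)$, which proves the equality.

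The universal algebra over $\R$ is an equivariant deformation of $\k[\N]$. It is induced by an equivariant map from the completion of $\R$ to $\T$, which lands in $\T^+$ for reasons of weight. Up to sign its differential is the surjection just found. The fibre over the origin thus has dimension at most $g-\lambda(\N)$, and the second inequality follows. The other two are clear.

Finally, $\rho(\N)=\sum\dim D_\ell$ holds if and only if $\R$ is smooth at the origin and equal to $\Rsm$. A positively graded affine scheme that is smooth at the origin is an affine space.
\end{proof}

\begin{rmk}\label{notequal}
The bound \eqref{new} need not be attained by any component. Take $\k=\mathbb C$ and the Castelnuovo semigroup $\N=\langle9,10,\dots,14\rangle$ of genus $11$. By \cite{Pf2}, $\M$ has pure dimension $16$. Here $\R=\AF^{18}$ consists of algebras $\k+t^9V+t^{18}\k[t]$, where $V$ is a $6$-dimensional space of polynomials of degree less than $9$. We claim that they are all smoothable, so that \eqref{new} gives $13$.

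We may take $V$ general and deform $t^9$ to a polynomial with simple roots. The singularity becomes that of the graded ring $\k\oplus V'\oplus\k^9\oplus\k^9\oplus\cdots$, with $V'\subset\k^9$ general of dimension $6$. Now we use Gale duality, as in \cite{St89}. The annihilator of $V'$ defines a set $\Gamma$ of nine general points of $\proj^2$, which lie on a smooth quartic $D$. By Serre duality the ring above is the associated graded ring of $H^0(D\setminus\Gamma,\LO)$ for the filtration by pole order. Hence it is smoothable.
\end{rmk}

\section{Differentials on rational curves}\label{diff}

Write $jG$ for the set of sums of $j$ gaps. Buchweitz \cite{Bu76} observed that a Weierstrass semigroup satisfies $\#jG\leq(2j-1)(g-1)$ for all $j\geq2$. This is a restriction on the origin of $\R$. We apply the same restriction at every point of $\R$.

The sections of the dualizing sheaf of $Y_B$ are the differentials $\omega$ on $\proj^1$, regular away from $0$, such that $\operatorname{Res}_0f\omega=0$ for all $f\in B$. A basis is
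\[
\omega_b=\Bigl(t^{-b}-\sum_{a\in\N,\ 0<a<b}c_{ab}t^{-a}\Bigr)\frac{dt}{t}\qquad(b\in G).
\]

\begin{lem}\label{rank}
If $B\in\Rsm$ and $j\geq2$, the products $\omega_{b_1}\cdots\omega_{b_j}$ span a space of dimension at most $(2j-1)(g-1)$.
\end{lem}

\begin{proof}
Choose a smoothing of $Y_B$ over a complete discrete valuation ring, with a section through $\infty$. The sections of the relative dualizing sheaf form a free module of rank $g$ that commutes with base change, so the $\omega_b$ lift. Expand the products of the lifts in a formal coordinate along the section. On the generic fibre the matrix of coefficients has rank at most $(2j-1)(g-1)$, by Riemann--Roch. The same then holds on the special fibre.
\end{proof}

Call $j\geq2$ \emph{extremal} if $\#jG=(2j-1)(g-1)$. For $\phi\in D_\ell$ set $\phi(a)=0$ when $a\notin\N$, so that $\phi(b-\ell)$ is defined for every gap $b$. Let $\Phi_\ell\subset D_\ell$ be the subspace given by the equations
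\begin{equation}\label{freiman}
\sum_{i=1}^j\phi(b_i-\ell)=\sum_{i=1}^j\phi(b'_i-\ell).
\end{equation}
Here $j$ runs over the extremal integers, and $b_i,b_i'$ run over the gaps such that $\sum b_i=\sum b_i'$ and $\sum b_i-\ell\notin jG$.

\begin{thm}\label{explicit}
If $\M$ is nonempty, then $\rho(\N)\leq\sum_{\ell>0}\dim\Phi_\ell$. Hence every irreducible component $X$ of $\M$ satisfies
\[
\dim X\geq3g-2-\sum_{\ell>0}\dim\Phi_\ell .
\]
In characteristic zero this is the bound \eqref{linear}.
\end{thm}

\begin{proof}
Let $\mathcal Z\subset\R$ be the determinantal subscheme defined by the rank conditions of Lemma \ref{rank} for all extremal $j$. It is $\mathbb G_m$-invariant and its support contains $\Rsm$. So $\rho(\N)$ is at most the dimension of the tangent space of $\mathcal Z$ at the origin, and this tangent space is graded.

At the origin the $j$-fold multiplication map has image spanned by the $t^{-\sigma}(dt/t)^j$ with $\sigma\in jG$. Its kernel is spanned by the differences of monomials with $\sum b_i=\sum b_i'$. For extremal $j$ its rank is the largest one allowed. A vector is therefore tangent to $\mathcal Z$ if and only if, for each extremal $j$, the derivative of the multiplication map sends this kernel into this image. In the direction $\phi\in D_\ell$ we have
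\[
\omega_b=\bigl(1-\varepsilon\phi(b-\ell)t^{\ell}\bigr)\,t^{-b}\,dt/t,
\]
so the condition is \eqref{freiman}. The remaining assertions follow from Theorem \ref{main} and Proposition \ref{compare}.
\end{proof}

\section{Families of semigroups attaining the bound}\label{fam}

From now on $\k$ has characteristic zero.

\subsection{A first family}

Let $H=\langle n_1,\dots,n_r\rangle$ be a complete intersection semigroup of genus $\gamma$, with relations of degrees $d_1,\dots,d_{r-1}$. Assume that its multiplicity satisfies $3<n_1<\gamma$ and that $H\neq\langle4,5\rangle$. Examples are $\langle d-1,d\rangle$ for $d\geq6$. The semigroup $H$ is symmetric, with last gap $\sum d_i-\sum n_i=2\gamma-1$. Its miniversal base is smooth of dimension $2\gamma$, and adding general constants to the equations gives a smoothing of negative degree. By Pinkham's theorem and Proposition \ref{compare}, $\MH$ is nonempty and
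\begin{equation}\label{dimH}
\dim\MH=3\gamma-2-\kappa,\qquad\text{where }\kappa:=\sum_{\ell>0}\dim D_\ell(H).
\end{equation}

Put $A:=H\cap[0,2\gamma-2]$. This set generates $H$, contains $2\gamma-3$ and $2\gamma-2$, and the gaps of $H$ are the numbers $2\gamma-1-a$ with $a\in A$. The monomial curve in $\proj^{\gamma-1}$ with exponents $A$ has degree $2\gamma-2$ and arithmetic genus $\gamma$. We need two known facts about it, both recalled in \cite[\S3]{CFSV}.
\begin{itemize}
\item The sumset $2A$ equals $H\cap[0,4\gamma-4]$, so it has $3\gamma-3$ elements \cite[Thm.~1.3]{Ol}.
\item The ideal of the curve is generated by the binomials $X_{a_1}X_{a_2}-X_{a_3}X_{a_4}$ with $a_1+a_2=a_3+a_4$ \cite[\S2]{CS}. In particular $d_i\leq4\gamma-4$ for all $i$.
\end{itemize}

For $\tau\geq7\gamma$ put $m=\tau+\gamma$, and let $\N$ be the complement in $\mathbb N$ of
\begin{equation}\label{fam1}
G=\{1,\dots,m-1\}\cup\{2\tau+b\mid b\text{ a gap of }H\}=[1,m-1]\cup(2m-1-A).
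\end{equation}
Since all elements of $G$ are less than $2m$, this is a semigroup. Its genus is $g=\tau+2\gamma-1$. We have the disjoint union
\begin{equation}\label{2G}
2G=[2,3m-2]\sqcup(4m-2-2A),
\end{equation}
so $\#2G=3g-3$ and $j=2$ is extremal.

\begin{lem}\label{count}
We have $\sum_{\ell>0}\dim\Phi_\ell\leq2m+2\gamma-4+\kappa$.
\end{lem}

\begin{proof}
An element $\phi\in\Phi_\ell$ is determined by the function $\psi(a):=\phi(2m-1-a-\ell)$ on $A$. This function vanishes at $a$ if $a+\ell\in A$ or $a+\ell\geq m$. In particular $\Phi_\ell=0$ for $\ell\geq m$. By \eqref{freiman} and \eqref{2G},
\begin{equation}\label{quad}
\psi(a_1)+\psi(a_2)=\psi(a_3)+\psi(a_4)
\end{equation}
whenever $a_1+a_2=a_3+a_4=\alpha$ with $\alpha+\ell<m$ and $\alpha+\ell\notin2A$.

Let $\widetilde H\subset\mathbb N^2$ be the monoid generated by the pairs $(a,1)$ with $a\in A$. Suppose that $\Pi\subset\widetilde H$ contains all summands of its elements, and that \eqref{quad} holds whenever $(\alpha,2)\in\Pi$. Any two factorizations of an element of $\widetilde H$ are linked by quadratic relations. Hence $(a,1)\mapsto\psi(a)$ extends to an additive function on $\Pi$, again denoted $\psi$.

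\emph{Case $\ell\leq4\gamma-4$.} The condition $\alpha+\ell<m$ is automatic, and we may take for $\Pi$ either of
\[
\Pi'=\{(\alpha,j)\in\widetilde H\mid\alpha+\ell\notin H\},\qquad
\Pi''=\{(\alpha,j)\in\widetilde H\mid j(2\gamma-2)-\alpha<\ell\}.
\]
If $\psi(a)\neq0$, then $(a,1)$ lies in one of these sets. For $(\alpha,j)\in\Pi''$ and $\beta=j(2\gamma-2)-\alpha$, the identity
\[
(\alpha,j)+\beta\,(2\gamma-2,1)=\beta\,(2\gamma-3,1)+j\,(2\gamma-2,1)
\]
holds in $\Pi''$. So $\psi$ is determined on $\Pi''$ by two values, and by one value if $\ell=1$.

The set $\Pi'$ is empty unless $\ell$ is a gap of $H$. In that case $\psi(\alpha,j)=j\psi(0)+\chi(\alpha)$ on $\Pi'$, for some $\chi\in D_\ell(H)$. Moreover $(2\gamma-1-\ell,1)$ lies in $\Pi'\cap\Pi''$, so $\psi(0)$ is determined by $\chi$ and the values on $\Pi''$. Thus $\dim\Phi_\ell\leq2+\dim D_\ell(H)$, and for $\ell=1$ the bound is smaller by one. Summing over this case gives $\sum(\dim\Phi_\ell-2)\leq\kappa-1$.

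\emph{Case $4\gamma-4<\ell<m$.} Now $\alpha+\ell\notin2A$ is automatic. Put $e=m-1-\ell$ and take $\Pi=\{(\alpha,j)\in\widetilde H\mid\alpha\leq e\}$. Then $\psi(\alpha,j)=j\psi(0)+\chi(\alpha)$ with $\chi$ additive on $H\cap[0,e]$. The exponent vectors of the $r-1$ relations of $H$ are linearly independent, so
\[
\dim\Phi_\ell\leq1+\#\{i\mid n_i\leq e\}-\#\{i\mid d_i\leq e\}.
\]
Here $e$ runs from $0$ to $m-4\gamma+2$, which exceeds all $n_i$ and $d_i$. Summing over this case gives $\sum(\dim\Phi_\ell-2)\leq\sum d_i-\sum n_i=2\gamma-1$.

The total is at most $2(m-1)+(\kappa-1)+(2\gamma-1)$.
\end{proof}

\begin{lem}\label{pell}
The space $\M$ is nonempty, and $\dim\M\leq\dim\MH+\tau-\gamma+1$.
\end{lem}

\begin{proof}
Let $(\C_0,Q)\in\MH$, let $\eta$ be a line bundle with $\eta^2\cong\LO$, and put $L=\eta(\tau Q)$. Fix a section $\theta$ of $L^2$ with divisor $2\tau Q$. For $f\in H^0(L)$ with $f(Q)\neq0$, consider the double cover
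\begin{equation}\label{cover}
\pi:\C\to\C_0,\qquad y^2=f^2-\theta,
\end{equation}
marked at the point $P$ over $Q$ where $y=f$. After multiplying $f$ by a general scalar, $\C$ is smooth of genus $g$. The divisor of $y-f$ is $2\tau P$.

The divisor $(\gamma-1)Q$ is a theta characteristic. Every curve has a theta characteristic without sections, so we can choose $\eta$ with $h^0(\eta((\gamma-1)Q))=0$. Then the sections $\xi$ of $K_{\C_0}\otimes L$ vanish at $Q$ to the orders $0,\dots,m-2$. The regular differentials $\pi^*\xi/y$ therefore give the gaps $1,\dots,m-1$ at $P$. The regular differentials $(y-f)\pi^*\omega/y$ with $\omega\in H^0(K_{\C_0})$ give the other gaps in \eqref{fam1}. So $\M\neq\emptyset$.

Since $h^0(L)=\tau-\gamma+1$, it remains to show that every $(\C,P)\in\M$ has the form \eqref{cover}. The line bundle $M=K_\C(-2\tau P)$ has degree $4\gamma-4$. It has a basis of sections $\xi_a$, $a\in A$, vanishing at $P$ to order $2\gamma-2-a$. We normalize their leading coefficients to $1$. As $\#2G=3g-3$, the vanishing orders at $P$ of the quadratic differentials are exactly the numbers $\sigma-2$ with $\sigma\in2G$. Since $3m-4<4\tau$, it follows from \eqref{2G} that $h^0(M^2)=3\gamma-3$, with vanishing orders $4\gamma-4-\alpha$ for $\alpha\in2A$.

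Thus, if $a_1+a_2=a_3+a_4$, the difference $\xi_{a_1}\xi_{a_2}-\xi_{a_3}\xi_{a_4}$ is a combination of products with smaller index sum. The corresponding binomials generate the ideal of the monomial curve. By induction on the index sum, the monomials of degree $j$ in the $\xi_a$ span a space of dimension $\#jA$. Hence the image $\C_0$ of $\C$ in $\proj^{\gamma-1}$ has degree $2\gamma-2$ and arithmetic genus $\gamma$. Since $g>\gamma$, the map $\pi:\C\to\C_0$ is not birational. So it has degree $2$, and $M=\pi^*\LO(1)$.

If $\gamma'$ is the geometric genus of $\C_0$, Riemann--Roch on the normalization gives
\[
3\gamma-3=h^0(M^2)\geq4\gamma-3-\gamma'.
\]
Therefore $\C_0$ is smooth, and it is canonically embedded. The orders $0$ and $1$ occur at $P$, so $\pi$ is unramified there and $Q=\pi(P)$ has semigroup $H$.

Write the cover as $y^2=\delta$ with $\delta\in H^0(L^2)$. From $K_\C=\pi^*(K_{\C_0}\otimes L)$ we get $\pi^*L\cong\LO(2\tau P)$. We have $H^0(\pi^*L)=H^0(L)\oplus\k y$, and the divisor $2\tau P$ is not a pull-back. So it is the divisor of a section $y-f$. The norm $f^2-\delta$ has divisor $2\tau Q$. Hence $L(-\tau Q)$ has trivial square, and rescaling $y$ gives \eqref{cover}.
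\end{proof}

\begin{thm}\label{thm1}
For the semigroup \eqref{fam1}, $\M$ is nonempty of pure dimension
\[
3g-2-\rho(\N)=3g-2-\sum_{\ell>0}\dim\Phi_\ell=\dim\MH+\tau-\gamma+1 .
\]
The bound \eqref{old} equals $3g-2-\gamma(\tau-\gamma+1)-\wt(H)$.
\end{thm}

\begin{proof}
By \eqref{dimH} we have $3g-2-(2m+2\gamma-4+\kappa)=\dim\MH+\tau-\gamma+1$. So the lower bound from Theorems \ref{main} and \ref{explicit} and Lemma \ref{count} meets the upper bound of Lemma \ref{pell}. Since all gaps are less than $2m$, the scheme $\R$ has no equations. It is an affine space of dimension $\wt(\N)=\gamma(\tau-\gamma+1)+\wt(H)$, and Proposition \ref{compare} gives the value of \eqref{old}.
\end{proof}

\begin{rmk}
For $\tau=7\gamma$ the genus is $9\gamma-1$ and the dimension exceeds $6\gamma$, while \eqref{old} is less than $27\gamma-6\gamma^2$. For $H=\langle5,6\rangle$ we have $\gamma=10$, $\wt(H)=25$ and $\dim\MH=16$. With $\tau=70$ this gives $g=89$ and $\dim\M=77$, against $-370$ from \eqref{old}.
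\end{rmk}

\subsection{A second family}

In the first family the whole gain came from smoothability. We now give one where it comes from the singularities of $\R$. For $\tau\geq1$ put $n=17\tau+3$ and
\begin{equation}\label{fam2}
\N=\langle17,4n,5n,6n,7n\rangle .
\end{equation}
Let $s=t^n$, $y=t^{17}$ and $R=\k[s^4,s^5,s^6,s^7]$. Then $\k[\N]=R[y]/(y^n-f)$ with $f=s^{17}$, and this ring is free over $R$ with basis $1,\dots,y^{n-1}$. Hence
\[
g=3n+8(n-1)=187\tau+25,\qquad\lambda(\N)=3.
\]

The miniversal deformation of $R$ is known, see \cite[\S\S3.2--3.3]{St22}. For the grading with $\deg s=1$ it lies entirely in negative degree. Its base $\T_R\subset T^1(R)$ is the product of an affine space with coordinates of weights $2,3,4$ and the cone
\begin{equation}\label{segre}
\operatorname{Rk}\begin{pmatrix}a_3&a_4&a_5&a_6\\ b_5&b_6&b_7&b_8\end{pmatrix}\leq1,
\end{equation}
where the indices are the weights. Write $F(x,v)=0$, $v\in\T_R$, for the equations of the family. We represent $f$ by the monomial $x_4^3x_5$.

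The fibres over the nonzero points of the $b_8$-axis are smooth. Indeed, $\Spec R$ is the section $x_8=x_4^2$ of the cone over the rational normal quartic. The sections $x_8=x_4^2+b$ form a smoothing whose parameter has weight $8$, and its equivariant classifying map must land in that axis.

Let $U$ be the span of the monomials $s^iy^j$ with $i\in\{0,4,5,\dots,16\}$ and $0\leq j\leq n-2$.

\begin{lem}\label{cone}
There is a graded isomorphism
\[
U\oplus\bigoplus_{j<n}T^1(R)\,y^j\ \cong\ T^1(\k[\N]),
\]
which sends $(h,v(y))$ to the deformation $F(x,\varepsilon v(y))=0$, $y^n-f+\varepsilon h=0$. The tangent cone of $\T$ is contained in the set $\mathcal Q$ of pairs $(h,v)$ for which the $2\times2$ minors of the matrix \eqref{segre} of $v(y)$ vanish modulo $y^n$.
\end{lem}

\begin{proof}
Since $y^n-f$ is not a zero divisor in $R[y]$, the relations between the equations of $\k[\N]$ are generated by those for $R$ and by Koszul relations. So the last equation can be perturbed arbitrarily. Forgetting this perturbation maps $T^1(\k[\N])$ onto $T^1(R)\otimes_R\k[\N]$, with kernel $\k[\N]/(y^{n-1},\Der(R)f)$. As $\Der(R)=s\k[s]\partial_s$, this kernel is $U$.

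By \eqref{segre}, the quadratic obstruction map $T^1(R)\to T^2(R)$ is $\sum\Delta_i\,o_i$. Here the $\Delta_i$ are the six minors, and the $o_i$ are linearly independent elements of degrees between $-13$ and $-9$. To lift the relations for $(h,v)$ to first order, we extend the lifts for $R$ linearly over $\k[y]$. The obstruction to a second order lift is then
\[
\sum\Delta_i(v(y))\,o_i\ \in\ T^2(R)\otimes_R\k[\N].
\]
Reducing by $y^n=f$ introduces the elements $fo_i$. They have positive degree, so they cannot cancel against the $o_i$. Hence the obstruction vanishes only if all $\Delta_i(v(y))$ are divisible by $y^n$.
\end{proof}

Put $e_w=\lceil wn/17\rceil=w\tau+\lceil3w/17\rceil$. Consider a coordinate of $v(y)$ of weight $w$. Its term in $y^j$ has negative degree if $j<e_w$, and positive degree otherwise. The values we need are
\[
(e_3,\dots,e_8)=(3\tau+1,\ 4\tau+1,\ 5\tau+1,\ 6\tau+2,\ 7\tau+2,\ 8\tau+2),\qquad 2e_8\leq n .
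\]
Let $E$ be the summand of $T^1(\k[\N])$ formed by $U$ and the three free coordinates of $v(y)$. Its dimension is $14(n-1)+3n$, and its negative and positive parts satisfy
\[
\dim E^-=(n-1)+\sum_{w=1}^{13}e_w+e_2+e_3+e_4=117\tau+28,\qquad\dim E^+=172\tau+9 .
\]
The matrix contributes $8n-(44\tau+12)$ to the positive part. So
\begin{equation}\label{T1plus}
\dim T^{1,+}(\k[\N])=264\tau+21 .
\end{equation}

\begin{lem}\label{plus}
We have $\dim\T^+\leq244\tau+20$.
\end{lem}

\begin{proof}
Consider the $2\times4$ matrices over $\k[y]/(y^n)$ whose $2\times2$ minors vanish and whose entries of weight $w$ have order at least $e_w$. By Lemma \ref{cone} it suffices to show that they form a set of dimension at most $5n-e_6-e_7=72\tau+11$.

Fix the orders $\nu_{ik}\leq n$ of the entries, and let $\nu$ be their minimum. If $2\nu\geq n$, the dimension is at most $4n$, which is small enough. Otherwise let $\nu=\nu_{ij}$, and let $i'$ denote the other row. Row $i$ and column $j$ determine the other three entries modulo $y^{n-\nu}$. Put $p_i=\nu$, $p_{i'}=\nu_{i'j}$ and $q_k=\nu_{ik}-\nu\geq0$. The dimension is then at most
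\[
(n-\nu_{i'j})+\sum_{k=1}^4(n-\nu_{ik})+3\nu=5n-p_1-p_2-\sum_{k=1}^4q_k .
\]
We have $p_i+q_k=\nu_{ik}$, and the vanishing of the minors gives $p_{i'}+q_k\geq\min(\nu_{i'k},n-\nu)$. Since $n-\nu>e_8$, it follows that $p_1+q_4\geq e_6$ and $p_2+q_3\geq e_7$.
\end{proof}

\begin{thm}\label{thm2}
For the semigroup \eqref{fam2}, of genus $187\tau+25$, the space $\M$ is nonempty. The least dimension of its irreducible components is
\[
3g-2-\rho(\N)=2g-2+\lambda(\N)-\dim\T^+=130\tau+31 .
\]
The bound \eqref{old} equals $110\tau+30$.
\end{thm}

\begin{proof}
We have $2g-2+\lambda(\N)=374\tau+51$, so \eqref{T1plus} gives the last assertion. By Theorem \ref{main}, Proposition \ref{compare} and Lemma \ref{plus}, it remains to find a component of dimension $130\tau+31$.

On the negative part $\mathcal Q^-$ of $\mathcal Q$ the minors have degree less than $n$ in $y$, so they vanish identically. Consider the open subset of $\mathcal Q^-$ where the third column consists of coprime polynomials of degrees exactly $e_5-1$ and $e_7-1$. There every column is a polynomial multiple of the third. The first two columns vanish, since $e_3,e_4<e_5$. The multiplier for the fourth is any polynomial of degree at most $\min(e_6-e_5,e_8-e_7)=\tau$. So the closure $Z$ of this open set is an irreducible component of $\mathcal Q^-$, and
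\[
\dim Z=\dim E^-+e_5+e_7+\tau+1=130\tau+32 .
\]

For $(h,v)\in Z$ the polynomial $v(y)$ is a morphism $\AF^1\to\T_R$. The equations
\[
F(x,v(y))=0,\qquad y^n-f+h=0
\]
therefore define a hypersurface in a flat deformation of $R[y]$. This is a deformation of $\k[\N]$ of negative degree over $Z$. Let $W$ be an irreducible component of $\T^-$ containing the image of its classifying map.

Let the third column be $(0,c)$ and the multiplier $1/c$, and let the constant $c$ tend to $0$. This shows that $Z$ contains the pairs $(h,v)$ with $h$ a constant and $v$ a nonzero constant on the $b_8$-axis. For general $h$ the fibre at such a point is a cyclic cover of a smooth affine curve with reduced branch divisor, so it is smooth. By Pinkham's theorem $W$ gives a component of $\M$ of dimension $\dim W-1$.

For $\zeta\in Z$ the line through $\zeta$ lies in $Z$, and it maps to an arc in $W$ with tangent vector $\zeta$. So the tangent cone of $W$ contains $Z$. By Lemma \ref{cone} it lies in $\mathcal Q^-$, so $Z$ is one of its components. The tangent cone of an irreducible variety is equidimensional, and hence $\dim W=\dim Z$.
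\end{proof}

\end{document}
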